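\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Prym-Tyurin varieties with a stable limit]{Factorial lower bounds for Prym-Tyurin varieties with a stable limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H40, 14K10, 14K12}
\keywords{Prym-Tyurin variety, exponent, degeneration, gonality}

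\begin{abstract}
Every principally polarized abelian variety of dimension $g$ contains a curve of $(g-1)!$ times the minimal class. We show that this exponent is optimal, up to a factor $4^g$, among the families of curves which have a stable limit at the principal cusp of $\cA_g$ after a finite base change. The genus and the gonality of such curves also grow factorially. For a curve on a very general principally polarized abelian variety we deduce bounds of the form $g^{cg}$, provided that the divisor along which the curve degenerates or its conjugates ramify has multiplicity at most $0.49\,g^2$ at one such cusp. We are not able to remove this proviso.
\end{abstract}
\maketitle

\section{Introduction}

Let $(P,\Xi)$ be a principally polarized abelian variety of dimension $g\ge 2$. A {\it Prym-Tyurin structure of exponent} $q\geq 1$ on $P$ will mean a smooth connected projective curve $C$ with a homomorphism
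$$
\iota: P \to JC \qquad \mbox{such that} \qquad \iota^*\Theta \equiv q\,\Xi ,
$$
where $\Theta$ is the canonical polarization. When $\iota$ is an embedding, $P$ is a Prym-Tyurin variety in the usual sense. Any map $C\to P$ representing $q$ times the minimal class $\Xi^{g-1}/(g-1)!$ gives such a structure (see \cite{W} and \cite[Chapter 12]{BL}). Intersecting $g-1$ general translates of $\Xi$, one gets $q=(g-1)!$. The basic question is how much smaller $q$ can be.

For special $P$ it can be very small. Carocca, Lange, Rodr\'{\i}guez and Rojas \cite{CLRR, CLRR2} use group actions to find structures of small exponent on products of Prym-Tyurin varieties and of Jacobians. For very general $P$ of dimension $2,3,4,5,6$ the least exponents are $1,1,2,2,6$. These are attained by Jacobians, Prym varieties and the construction of \cite{ADFIO}, and the last one was shown to be optimal in \cite{EGS2}. For large $g$ it is unknown whether $(g-1)!$ can be improved at all (see \cite{EGS2}). Debarre \cite{D} gave a lower bound of order $\sqrt g$. Building on their work with de Gaay Fortman \cite{EGS1}, Engel and Schreieder \cite{ES} proved that $q$ is divisible by every prime $p\le g/2$, so that $q\ge e^{g/2+o(g)}$. For the genus of $C$ there is a quadratic lower bound of Pirola \cite{P}, and for its gonality a linear one of Martin \cite{Ma}.

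We prove lower bounds of factorial size for all three invariants, under a hypothesis on the way the curves degenerate. To state it we need some notation. Let $\epsilon_1,\ldots,\epsilon_g$ be the standard basis of $\Z^g$, and put $\epsilon_0=0$. Let $S$ be the set of edges of the complete graph on $\{0,\ldots,g\}$, so that
$$
N:=|S|=\frac{g(g+1)}{2}=\dim \cA_g .
$$
For an edge $s=ij$ write $v_s=v_{ij}=\epsilon_i-\epsilon_j$. The period matrices
\begin{equation}\label{eq:period}
\tau(z)=\sum_{s\in S}\frac{\log z_s}{2\pi \sqrt{-1}}\; v_s\,{}^tv_s
\end{equation}
define a family $\cP$ of principally polarized abelian varieties over the punctured polydisc $(\Delta^*)^S$. This is the chart of $\cA_g$ belonging to Voronoi's principal cone, and we call the origin of $\Delta^S$ the {\it principal cusp}.

A {\it stable family of exponent $q$ and genus $h$} consists of
\begin{itemize}
\item an irreducible normal complex space $B$ and a holomorphic map $\rho:B\to\Delta^S$,
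\item a family $\cC\to B$ of stable curves of genus $h$,
\item a homomorphism $\iota:\rho^*\cP\to J\cC$ which is fibrewise a Prym-Tyurin structure of exponent $q$. It is defined over the complement $B^\circ$ of a proper closed analytic subset, where $\cC$ is smooth over $B^\circ$ and $\rho(B^\circ)\subset(\Delta^*)^S$.
\end{itemize}
We say that the family has a {\it stable limit at the cusp} if $\dim B=N$ and $\rho^{-1}(0)$ has an isolated point. In other words, the curves extend over the cusp after a finite base change, which may be ramified anywhere.

\begin{thm}\label{thm1}
{\em (a):} Every stable family with a stable limit at the cusp satisfies
$$
q\;\ge\; M_g \qquad\mbox{and}\qquad 2h-2\;\ge\; g\,M_g, \qquad \mbox{where}\quad M_g:=\frac{g!}{\binom{2g-2}{g-1}}\ge\frac{g!}{4^{g-1}} .
$$
{\em (b):} There is such a family with $q=(g-1)!$ and $2h-2=(g-1)\,g!$.
\end{thm}

For $g=2,3,4,5$ the number $M_g$, rounded up, is $1,1,2,2$, which are the classical exponents.

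The second part of the paper weakens the hypothesis. For any stable family and any point $o\in B$, define a graph $G(o)$ on $\{0,\ldots,g\}$ as follows: $s$ is an edge of $G(o)$ if the germ at $o$ of the divisor of $\rho^*z_s$ has an irreducible component on which no other $\rho^*z_t$ vanishes identically. Thus $G(o)$ records which boundary divisors meet at $o$. If $\dim B=N$ and $\rho$ is finite at $o$, then for dimension reasons
\begin{equation}\label{eq:finite}
s \mbox{ is an edge of } G(o) \iff z_s(\rho(o))=0 .
\end{equation}

\begin{thm}\label{thm2}
For every $\eta>0$ there is a number $d_0$, independent of $g$, with the following property. If $G(o)$ has average degree at least $d\ge d_0$ for some point $o$ of a stable family, then
$$
q\ge d^{(1-\eta)d},\qquad h\ge d^{(1-\eta)d}\qquad\mbox{and}\qquad \gon(C)\ge d^{(\frac12-\eta)d},
$$
where $\gon(C)$ is the gonality of a general curve of the family.
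\end{thm}

Finally we turn to the very general abelian variety. Fix a level $n\ge3$, and let $\overline{\cA}_g(n)$ be the second Voronoi compactification of $\cA_g(n)$. Any Prym-Tyurin structure on a very general $P$ spreads out to a family of such structures over a finite \'etale covering of $\cA_g(n)\setminus D$, for some reduced hypersurface $D\subset\overline{\cA}_g(n)$ without boundary components.

\begin{cor}\label{cor3}
If $D$ has multiplicity $\mu$ at some principal cusp of $\overline{\cA}_g(n)$, then the inequalities of Theorem \ref{thm2} hold with $d=g\,(1-\mu/N)$, as soon as this number is at least $d_0$.
\end{cor}

These results do not determine the growth of the least exponent of a very general $P$, because we cannot exclude structures whose divisor $D$ is more singular than this at every principal cusp (see Remark \ref{rem:open}).

The passage from a degeneration to a graph with coloured edges in Section 3 follows Engel, de Gaay Fortman and Schreieder. Our networks are a positive version of the solutions of a matroid in a graph defined in \cite{EGS1}. Those authors reduce modulo a prime and obtain divisibility statements, for which they succeed in removing any hypothesis on the limit curve. We keep the signs instead, read the solutions as probability measures, and estimate their entropy. This is the new step, and it is carried out in Sections 4 to 6. Revealing the variables in a random order is a familiar device in entropy arguments, see \cite{R}.

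All varieties are complex.

\section{Preliminaries}

This section collects the facts about monodromy and about graphs that will be used.

\subsection{Monodromy}
Let $H=H_1(P,\Z)$ for a fibre $P$ of $\cP$, with its unimodular symplectic form $\langle\;,\,\rangle$. It contains $\Z^g$ as a primitive Lagrangian sublattice. Hence there are $x_0,\ldots,x_g\in H$ with
\begin{equation}\label{eq:dual}
\langle x_k,v_{ij}\rangle=\delta_{ki}-\delta_{kj}\qquad(0\le i,j,k\le g).
\end{equation}
By \eqref{eq:period}, a loop along which $z_s$ has winding number $k_s$ acts on $H$ by
\begin{equation}\label{eq:monP}
x\mapsto x+\sum_{s}k_s\langle x,v_s\rangle v_s .
\end{equation}

Let $C_0$ be a stable curve with dual graph $\Gamma$, whose edges we orient. In the universal deformation of $C_0$ each node $e$ has a smoothing parameter $t_e$ and a vanishing cycle $\delta_e\in H_1(C,\Z)$, where $C$ is a nearby smooth fibre. The map
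$$
H_1(C,\Z)\to H_1(\Gamma,\Z),\qquad \alpha\mapsto\overline\alpha=\sum_e\langle\alpha,\delta_e\rangle\,e
$$
is surjective. By the Picard-Lefschetz formula, a loop along which $t_e$ has winding number $n_e$ acts by
\begin{equation}\label{eq:monC}
\alpha\mapsto\alpha+\sum_e n_e\langle\alpha,\delta_e\rangle\delta_e ,
\end{equation}
with the same sign convention as in \eqref{eq:monP}.

A Prym-Tyurin structure gives a map $\iota:H\to H_1(C,\Z)$. Its adjoint $u:H_1(C,\Z)\to H$ satisfies
\begin{equation}\label{eq:adj}
\langle\iota x,\alpha\rangle=\langle x,u\alpha\rangle\qquad\mbox{and}\qquad u\iota=q .
\end{equation}

\subsection{Graphs}
A simple graph $F'$ is a {\it minor} of $F$ if there are disjoint non-empty sets $A_k$ of vertices of $F$, indexed by the vertices of $F'$, such that each $A_k$ spans a connected subgraph and some edge joins $A_k$ to $A_l$ whenever $kl$ is an edge of $F'$. We write $K_n$ for the complete graph and $K_{a,b}$ for the complete bipartite graph.

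\begin{thm}[K\"uhn-Osthus \cite{KO}]\label{thm:KO}
For every $\eta>0$ there are $c>0$ and $b_0$ such that, for $b\ge b_0$ and $a\le cb/\log b$, every simple graph of average degree at least $(1+\eta)b$ has $K_{a,b}$ as a minor.
\end{thm}

A {\it tree decomposition} of a graph $\Gamma$ assigns to each node of a tree a set of vertices of $\Gamma$, called its bag. It is required that the two ends of each edge lie in a common bag, and that the nodes whose bags contain a given vertex form a non-empty subtree. The {\it treewidth} $\tw(\Gamma)$ is the least $t$ for which there is such a decomposition with all bags of size at most $t+1$. Baker's specialization lemma \cite{Ba}, together with the theorem of van Dobben de Bruyn and Gijswijt \cite{DG} that treewidth bounds the divisorial gonality of a graph from below, gives the following.

\begin{thm}\label{thm:tw}
If a stable curve with dual graph $\Gamma$ is a limit of smooth curves of gonality at most $t$, then $\tw(\Gamma)\le t$.
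\end{thm}

For a function $V$ on a finite probability space, $\Ent(V)$ denotes its Shannon entropy. It is at most the logarithm of the number of values of $V$. The conditional entropy $\Ent(V\mid U)=\Ent(U,V)-\Ent(U)$ is the expectation of $-\log p$, where $p(\omega)$ is the probability that $V=V(\omega)$ given $U=U(\omega)$.

\section{The construction}

We now translate a stable family into a combinatorial structure on the dual graph of a singular fibre. For a chain $\varphi$ on a graph, $\varphi(e)$ is the coefficient of the edge $e$.

\begin{defn}
Let $F$ be a simple graph. An {\it $F$-network of exponent $q$} on a finite oriented graph $\Gamma$, not necessarily connected, consists of a cycle $\varphi_i\in H_1(\Gamma,\Z)$ and a homomorphism $\lambda_i:H_1(\Gamma,\Z)\to\Z$ for every vertex $i$ of $F$, and a cochain $\zeta_{ij}=-\zeta_{ji}\in C^1(\Gamma,\Q)$ for every edge $ij$ of $F$, such that
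\begin{enumerate}
\item[(N1)] if $\zeta_{ij}(e)\ne0$, then $\varphi_i(e)\zeta_{ij}(e)>0$, $\varphi_j(e)=-\varphi_i(e)$, and $\varphi_k(e)=0$ for $k\ne i,j$;
\item[(N2)] $\zeta_{ij}(\gamma)=\lambda_i(\gamma)-\lambda_j(\gamma)$ for all $\gamma\in H_1(\Gamma,\Z)$;
\item[(N3)] $\zeta_{ij}(\varphi_i)=q$.
\end{enumerate}
We say that $e$ has {\it colour} $ij$ if $\zeta_{ij}(e)\neq0$. By (N1) an edge has at most one colour.
\end{defn}

\begin{prop}\label{prop:net}
Let $o$ be a point of a stable family of exponent $q$. Then the dual graph $\Gamma$ of the fibre $\cC_o$ carries a $G(o)$-network of exponent $q$.
\end{prop}

\begin{proof}
Shrink $B$ to a connected neighbourhood of $o$ on which $\cC$ is induced from the universal deformation of $\cC_o$. Then the $t_e$ are holomorphic functions on $B$ without zeros on $B^\circ$. As $B$ is normal, $B^\circ$ is connected, and we fix a base point in it. The maps $\iota$ and $u$ commute with the monodromy.

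Put $\varphi_i=\overline{\iota x_i}$. By \eqref{eq:adj},
\begin{equation}\label{eq:phi}
\varphi_i(e)=\langle x_i,u\delta_e\rangle .
\end{equation}
Choose a homomorphism $\sigma:H_1(\Gamma,\Z)\to H_1(C,\Z)$ splitting $\alpha\mapsto\overline\alpha$, and put $\lambda_i(\gamma)=\langle u\sigma\gamma,\epsilon_i\rangle$.

Let $s=ij$ be an edge of $G(o)$, and choose a component $E$ of the divisor of $\rho^*z_s$ on which no other $\rho^*z_t$ vanishes identically. Let $k>0$ and $n_e\ge0$ be the orders of $\rho^*z_s$ and $t_e$ along $E$. Applying \eqref{eq:monP} and \eqref{eq:monC} to a small loop around a general point of $E$, we get
\begin{equation}\label{eq:key}
\sum_e n_e\langle\alpha,\delta_e\rangle\,u\delta_e=k\,\langle u\alpha,v_{ij}\rangle\,v_{ij}\qquad\mbox{for all }\alpha\in H_1(C,\Z).
\end{equation}
Take $\alpha=\iota x$ and pair with $x$. By \eqref{eq:adj} this gives
$$
\sum_e n_e\langle x,u\delta_e\rangle^2=kq\,\langle x,v_{ij}\rangle^2\qquad\mbox{for all }x\in H .
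$$
All terms on the left are non-negative. So if $n_e>0$, then $u\delta_e$ is orthogonal to $v_{ij}^\perp$, and $u\delta_e=c_ev_{ij}$ for an integer $c_e$. Define $\zeta_{ij}(e)=n_ec_e/k$ if $n_e>0$, and $\zeta_{ij}(e)=0$ otherwise.

Property (N1) follows from \eqref{eq:phi} and \eqref{eq:dual}. Equation \eqref{eq:key} now reads $\zeta_{ij}(\overline\alpha)=\langle u\alpha,v_{ij}\rangle$. For $\alpha=\sigma\gamma$ this is (N2), and for $\alpha=\iota x_i$ it is (N3).
\end{proof}

\begin{lem}\label{lem:minor}
If $\Gamma$ carries an $F$-network of exponent $q$ and $F'$ is a minor of $F$, then a subgraph of $\Gamma$ carries an $F'$-network of exponent $q$.
\end{lem}

\begin{proof}
Let the sets $A_k$ be as in the definition of a minor. Let $\Gamma'$ be obtained by deleting the edges whose colour has both ends in the same set $A_k$. By (N1), the cycles $\varphi'_k=\sum_{i\in A_k}\varphi_i$ vanish on the deleted edges, so they are cycles of $\Gamma'$. By (N2) and the connectedness of $A_k$, all $\lambda_i$ with $i\in A_k$ have the same restriction $\lambda'_k$ to $H_1(\Gamma',\Z)$. For each edge $kl$ of $F'$ choose an edge $ij$ of $F$ with $i\in A_k$ and $j\in A_l$, and let $\zeta'_{kl}$ be the restriction of $\zeta_{ij}$. Every edge of colour $ij$ lies in $\Gamma'$. On such an edge $\varphi'_k=\varphi_i$ and $\varphi'_l=\varphi_j$, and the other new cycles vanish. The three properties follow.
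\end{proof}

\section{The main estimate}

In this section we fix an $F$-network of exponent $q$, where $F$ is $K_n$ with $n\geq3$ or $K_{a,b}$ with $a,b\ge2$. In particular $F$ stays connected when a vertex is removed. Let $N(i)$ be the set of neighbours of the vertex $i$.

The cycle $\varphi_i$ is a sum of oriented simple circuits, possibly repeated, each of which runs through its edges in the direction in which $\varphi_i$ is positive. Fix such a decomposition for each $i$, and let $\gamma$ be one of the circuits of $\varphi_i$. By (N1):
\begin{equation}\label{eq:circ}
\begin{gathered}
\mbox{\it every coloured edge of $\gamma$ has a colour $ij$ with $j\in N(i)$,}\\
\mbox{\it and $\zeta_{ij}$ is positive on it in the direction of $\gamma$.}
\end{gathered}
\end{equation}
By (N2) and the connectedness of $F\setminus\{i\}$, the integers $\lambda_j(\gamma)$ with $j\ne i$ are therefore all equal. Hence
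$$
w(\gamma):=\zeta_{ij}(\gamma)
$$
is a non-negative integer which does not depend on $j\in N(i)$. A circuit with $w(\gamma)=0$ has no coloured edge. Let $\cZ_i$ be the list of the remaining circuits, which we call {\it $i$-circuits}. By (N3),
\begin{equation}\label{eq:count}
\sum_{\gamma\in\cZ_i}w(\gamma)=q,\qquad\mbox{so that}\qquad|\cZ_i|\le q .
\end{equation}

Define probability measures on the set of edges of colour $ij$ by
$$
\mu_{ij}(e)=\frac{\varphi_i(e)\zeta_{ij}(e)}{q}\qquad\mbox{and}\qquad
\mu_j^\gamma(e)=\frac{\gamma(e)\zeta_{ij}(e)}{w(\gamma)}\quad(\gamma\in\cZ_i).
$$
Then
\begin{equation}\label{eq:mix}
\mu_{ij}=\mu_{ji}\qquad\mbox{and}\qquad\mu_{ij}=\sum_{\gamma\in\cZ_i}\frac{w(\gamma)}{q}\,\mu_j^\gamma .
\end{equation}
The weights in the last sum do not involve $j$, which proves:

\begin{lem}\label{lem:law}
If a function is constant on each $i$-circuit, then its distribution under $\mu_{ij}$ is the same for all $j\in N(i)$.
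\end{lem}

For a proper subset $J\subset N(i)$, let $\mu_{i,J}$ be the average of the measures $\mu_{ij}$ over $j\in N(i)\setminus J$. Let $e$ and $e'$ be edges in its support which lie on an $i$-circuit $\gamma$. Follow $\gamma$ from $e$ to $e'$, and let $y_l(e,e')$ be the value of $\zeta_{il}$ on the path strictly between them. We call $e$ and $e'$ {\it $J$-equivalent} on $\gamma$ if $y_l(e,e')$ is the same for all $l\in J$. The next lemma says that this rarely happens.

\begin{lem}\label{lem:two}
Let $e$ be an edge of colour $ij$ on an $i$-circuit $\gamma$, and let $L\subset N(i)\setminus\{j\}$ have at least two elements. Then
$$
\sum_{l\in L}\mu_l^\gamma\bigl\{\,e' \;\big|\; e \mbox{ and } e' \mbox{ are $(L\setminus\{l\})$-equivalent on }\gamma\,\bigr\}\le2 .
$$
\end{lem}

\begin{proof}
Go once around $\gamma$, starting after $e$, and put $w=w(\gamma)$. By \eqref{eq:circ}, for each $l\in L$ the partial sums of $\zeta_{il}$ increase from $0$ to $w$. Let $t\in(0,w)$ be different from all these partial sums. For each $l\in L$ there is exactly one edge $e_l(t)$ along which the partial sum of $\zeta_{il}$ passes $t$. These edges are distinct, since they have different colours. If $t$ is uniformly distributed in $(0,w)$, then $e_l(t)$ has distribution $\mu_l^\gamma$.

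Suppose that $e$ and $e_l(t)$ are $(L\setminus\{l\})$-equivalent. Then at $e_l(t)$ the other partial sums have a common value $y\ne t$. If $y<t$, none of them has passed $t$ yet, and $e_l(t)$ is the first of the edges $e_{l'}(t)$, $l'\in L$. If $y>t$, it is the last. So for each $t$ this occurs for at most two indices $l$. Averaging over $t$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:step}
Let $i$ be a vertex of $F$ of degree $r$, and let $1\le k<r$. Suppose that for every $k$-element set $J\subset N(i)$ we are given functions $U_J$ and $V_J$ on the support of $\mu_{i,J}$ such that, on each $i$-circuit,
\begin{enumerate}
\item[(i)] $U_J$ is constant, and
\item[(ii)] edges with the same value of $V_J$ are $J$-equivalent.
\end{enumerate}
Let $p_J(e)$ be the $\mu_{i,J}$-probability that $V_J=V_J(e)$ given $U_J=U_J(e)$. If $J$ is chosen uniformly and then $e$ according to $\mu_{i,J}$, the expectation of $p_J(e)$ is at most
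$$
\kappa(r,k):=\frac{2r-k-1}{(r-k)(k+1)} .
$$
Consequently the average of $\Ent(V_J\mid U_J)$ over $J$ is at least $-\log\kappa(r,k)$.
\end{prop}

\begin{proof}
By \eqref{eq:mix} we may sample $e$ in three steps: choose $\gamma\in\cZ_i$ with probability $w(\gamma)/q$, then $j\in N(i)\setminus J$ uniformly, then $e$ according to $\mu_j^\gamma$. For fixed $J$, the expectation of $p_J$ is the expectation of $\sum_v\Pr(V_J=v\mid U_J)^2$. By (i) and the convexity of the square, this is at most the expectation of $\sum_v\Pr(V_J=v\mid\gamma)^2$. By (ii) it is therefore enough to prove the following for each $\gamma$: if $J$ is uniform and $(j,e)$, $(j',e')$ are then sampled independently, the edges $e$ and $e'$ are $J$-equivalent with probability at most $\kappa(r,k)$.

The event $j=j'$ has probability $1/(r-k)$. If $j\ne j'$, condition on $j$, on $e$ and on the set $L=J\cup\{j'\}$. Then $j'$ is uniformly distributed in $L$, and by Lemma \ref{lem:two} the conditional probability of equivalence is at most $2/(k+1)$. The total is at most
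$$
\frac1{r-k}+\Bigl(1-\frac1{r-k}\Bigr)\frac2{k+1}=\kappa(r,k).
$$
The last assertion follows from Jensen's inequality.
\end{proof}

\section{The complete graph}

Here we apply Proposition \ref{prop:step} once for each vertex of $K_{g+1}$ but two, and deduce Theorem \ref{thm1}.

\begin{prop}\label{prop:Kn}
In every $K_{g+1}$-network there is a vertex $i$ with at least $M_g$ pairwise vertex-disjoint $i$-circuits.
\end{prop}

\begin{proof}
By (N2), the cochain $\zeta_{jk}+\zeta_{kl}+\zeta_{lj}$ vanishes on all cycles, so it is the coboundary of a function $f_{jkl}$ on the vertices of $\Gamma$. For a proper subset $I\subset\{0,\ldots,g\}$, let $Z_I$ be the tuple of all $f_{jkl}$ with distinct $j,k,l\in I$. It has the same value at both ends of any edge whose colour is not contained in $I$, and we regard it as a function on these edges too.

If $i\notin I$, then $Z_I$ is constant on each $i$-circuit by \eqref{eq:circ}. By Lemma \ref{lem:law}, its distribution under $\mu_{ij}$ does not depend on $j$. It does not depend on $i\notin I$ either, because $\mu_{ii'}=\mu_{i'i}$. Let $h(I)$ be the entropy of this distribution, and let $h_k$ be the average of $h(I)$ over the sets with $k$ elements. Clearly $h_1=0$.

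Let $1\le k\le g-1$ and fix $i$. For a $k$-element set $J$ not containing $i$, put
$$
U_J=Z_J\qquad\mbox{and}\qquad V_J=Z_{J\cup\{i\}} .
$$
Then $U_J$ is constant on each $i$-circuit. For edges $e,e'$ of an $i$-circuit in the support of $\mu_{i,J}$, and for distinct $l,l'\in J$, we have
$$
f_{ill'}(e')-f_{ill'}(e)=y_l(e,e')-y_{l'}(e,e') ,
$$
since $\zeta_{ll'}$ vanishes along the circuit. So the hypotheses of Proposition \ref{prop:step} hold. The measure $\mu_{i,J}$ is an average of measures $\mu_{ji}$ with $j\notin J\cup\{i\}$, and $V_J$ determines $U_J$. Therefore
$$
\Ent(V_J\mid U_J)=h(J\cup\{i\})-h(J).
$$
Averaging over $J$ and $i$ gives $h_{k+1}-h_k\ge-\log\kappa(g,k)$. Hence
$$
e^{h_g}\;\ge\;\prod_{k=1}^{g-1}\frac{(g-k)(k+1)}{2g-k-1}\;=\;\frac{(g-1)!\,g!\,(g-1)!}{(2g-2)!}\;=\;M_g .
$$
So there is a vertex $i$ whose complement $I$ satisfies $h(I)\ge\log M_g$. Then $Z_I$ takes at least $M_g$ values on the $i$-circuits. Circuits with different values of $Z_I$ have no vertex in common.
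\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(a): Let $o$ be an isolated point of $\rho^{-1}(0)$. By \eqref{eq:finite}, $G(o)=K_{g+1}$. Propositions \ref{prop:net} and \ref{prop:Kn} and the inequality \eqref{eq:count} give $q\ge M_g$. Each $i$-circuit has edges of $g$ different colours, hence at least $g$ vertices. A stable curve of genus $h$ has at most $2h-2$ components, so $2h-2\ge gM_g$.

(b): Mumford's construction extends $(\cP,\Xi)$ to a flat projective family with a relative Cartier divisor over a neighbourhood of $0\in\Delta^S$, on which $T=(\C^*)^g$ acts by translations (see \cite{AN}, \cite{A} and \cite{EGS0}). The Delaunay decomposition of the principal cone consists of unimodular simplices. Accordingly the central fibre $P_0$ is reduced, it is a finite union of $T$-orbits, and it has ordinary double normal crossings along the orbits of dimension $g-1$. The divisor $\Xi_0$ is a hyperplane in each of the toric components, and contains no orbit.

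Intersect the translates of $\Xi$ by $g-1$ general elements of $T$. By Kleiman's transversality theorem, applied to each orbit, the intersection in $P_0$ misses the orbits of dimension less than $g-1$ and is transversal along the others. So it is a nodal curve, and near $0$ we obtain a flat family of nodal curves. Since $T$ surjects onto each smooth fibre, the general curve is a smooth connected complete intersection of class $\Xi^{g-1}$. It has $q=(g-1)!$, and $2h-2=(g-1)\,g!$ by adjunction. The stabilization of this family has the required properties, with $\rho$ the identity.
\end{proof}

\section{Complete bipartite graphs and the gonality}

In this section we prove Theorem \ref{thm2}. The bound for the gonality will come from the following criterion.

\begin{lem}\label{lem:tw}
Let $\mathcal X$ and $\mathcal Y$ be two families of connected subgraphs of $\Gamma$, the members of each family being pairwise vertex-disjoint. Suppose that a probability measure is given on the pairs $(X,Y)\in\mathcal X\times\mathcal Y$ with $X\cap Y\ne\emptyset$, and that the pairs with
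\begin{equation}\label{eq:good}
\Pr(Y\mid X)\le 1/M\qquad\mbox{and}\qquad\Pr(X\mid Y)\le 1/M
\end{equation}
have total probability at least $1/2$. Then $\tw(\Gamma)+1\ge M/4$.
\end{lem}

\begin{proof}
Regard the pairs satisfying \eqref{eq:good} as the edges of a bipartite graph on $\mathcal X\sqcup\mathcal Y$, and remove vertices of degree less than $M/4$ one after the other. Removing a member of positive probability $\pi$ destroys edges of total probability less than $\pi/4$. Altogether less than $1/4+1/4$ is destroyed. So there remain non-empty subfamilies in which every member meets at least $M/4$ members of the other subfamily.

Take a tree decomposition of $\Gamma$ and choose a root. For each remaining member, the nodes whose bags meet it form a subtree. Its top is the node of this subtree nearest to the root. Choose a member, say $X$, whose top $t$ is as far from the root as possible. If a remaining member $Y$ meets $X$, then the subtree of $Y$ contains a node at or below $t$, and its top is not strictly below $t$. So it contains $t$. Hence the bag of $t$ meets at least $M/4$ disjoint subgraphs.
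\end{proof}

\begin{prop}\label{prop:Kab}
Let $a\ge2$ and $b=2m\ge4$, and suppose that $\Gamma$ carries a $K_{a,b}$-network. Then

{\em (a):} some vertex $i$ has at least $(a/6)^{b-2}$ pairwise vertex-disjoint $i$-circuits;

{\em (b):} $\tw(\Gamma)+1\ge\frac14\,(a/27)^{m-1}$.
\end{prop}

\begin{proof}
Let $A$ be the part with $a$ elements, and number the vertices of the other part $1,\ldots,b$. Put $k=\lfloor a/2\rfloor$, so that $\kappa(a,k)\le6/a$. Let $J\subset A$ be a $k$-element set.

If a function is constant on each $j$-circuit for every $j\in A\setminus J$, then by Lemma \ref{lem:law} and \eqref{eq:mix} its distribution under $\mu_{i,J}$ is the same for all $i\in\{1,\ldots,b\}$. All the functions below are of this kind. So for fixed $J$ they have a well defined joint distribution, which can be computed with any of the measures $\mu_{i,J}$.

For distinct $i,i'\in\{1,\ldots,b\}$ and distinct $l,l'\in J$, let $f_{ili'l'}$ be a function on the vertices of $\Gamma$ with coboundary $\zeta_{il}+\zeta_{li'}+\zeta_{i'l'}+\zeta_{l'i}$. It exists by (N2). For $I\subset\{1,\ldots,b\}$, let $Z_I$ be the tuple of these functions with $i,i'\in I$. Suppose that $i\notin I$ and $I\ne\emptyset$. Then $Z_I$ is constant on each $i$-circuit. Along such a circuit, $f_{ili'l'}$ changes by $y_l-y_{l'}$. So edges of an $i$-circuit with the same value of $Z_{I\cup\{i\}}$ are $J$-equivalent.

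(a): Apply Proposition \ref{prop:step} for $i=2,\ldots,b-1$ to $U_J=Z_{\{1,\ldots,i-1\}}$ and $V_J=Z_{\{1,\ldots,i\}}$, and add the inequalities. For some $J$ we get
$$
\Ent\bigl(Z_{\{1,\ldots,b-1\}}\bigr)\ge(b-2)\log(a/6).
$$
This function is constant on each $b$-circuit. Computing its distribution with $\mu_{b,J}$, we see that it takes at least $(a/6)^{b-2}$ values on the $b$-circuits.

(b): Put $I_1=\{1,\ldots,m\}$ and $I_2=\{m+1,\ldots,2m\}$. For $\nu=1,2$, let $\Gamma_\nu$ be obtained from $\Gamma$ by deleting the edges of colour $il$ with $i\in I_\nu$ and $l\in J$. Then $Z_{I_\nu}$ is constant on each connected component of $\Gamma_\nu$. A $j$-circuit with $j\in A\setminus J$ lies in a component $X$ of $\Gamma_1$ and in a component $Y$ of $\Gamma_2$. This defines a random pair $(X,Y)$ with $X\cap Y\ne\emptyset$.

For $i\in I_2$ every $i$-circuit lies in $\Gamma_1$, so $X$ is constant on it. For $i=m+2,\ldots,2m$ we can therefore apply Proposition \ref{prop:step} to
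$$
U_J=\bigl(X,\,Z_{\{m+1,\ldots,i-1\}}\bigr)\qquad\mbox{and}\qquad V_J=Z_{\{m+1,\ldots,i\}} .
$$
Call the resulting conditional probability $p_i$. Exchanging the two halves defines $p_i$ for $i=2,\ldots,m$. Since $Y$ determines $Z_{I_2}$ and $X$ determines $Z_{I_1}$,
$$
\Pr(Y\mid X)\le\prod_{i=m+2}^{2m}p_i\qquad\mbox{and}\qquad\Pr(X\mid Y)\le\prod_{i=2}^{m}p_i .
$$
Each of the $2(m-1)$ variables $ap_i/6$ has expectation at most $1$ when $J$ is uniform. We have $\max(\log x,0)\le x/e$ for $x>0$. So for some $J$ the expectation of
$$
R=\sum_i\max\bigl(\log(ap_i/6),\,0\bigr)
$$
is at most $2(m-1)/e$. By Markov's inequality, $R\le4(m-1)/e$ with probability at least $1/2$. On this event both products are at most $(6e^{4/e}/a)^{m-1}\le(27/a)^{m-1}$. Now apply Lemma \ref{lem:tw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Gamma$ be the dual graph of $\cC_o$. Apply Theorem \ref{thm:KO} with $\eta/2$ in place of $\eta$. For large $d$ it shows that $G(o)$ has a minor $K_{a,b}$, where $b$ is the largest even integer not exceeding $d/(1+\eta/2)$ and $a=\lfloor cb/\log b\rfloor$. By Proposition \ref{prop:net} and Lemma \ref{lem:minor}, a subgraph of $\Gamma$ carries a $K_{a,b}$-network of exponent $q$.

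Disjoint circuits are linearly independent in $H_1(\Gamma,\Z)$, which has rank at most $h$. Treewidth does not increase on passing to a subgraph. So Proposition \ref{prop:Kab}, the inequality \eqref{eq:count} and Theorem \ref{thm:tw} give
$$
\min(q,h)\ge(a/6)^{b-2}\qquad\mbox{and}\qquad\gon(C)+1\ge\tfrac14\,(a/27)^{b/2-1}.
$$
As $d\to\infty$, we have $\log a\sim\log d$ and $b/d\to1/(1+\eta/2)>1-\eta$. The theorem follows.
\end{proof}

\section{The very general abelian variety}

It remains to produce a suitable stable family from the data of Corollary \ref{cor3}. We use the extension theorem of de Jong and Oort \cite{dJO}: a family of smooth curves of genus at least $2$ over the complement of a normal crossing divisor in a smooth variety extends to a family of stable curves, provided that it does so over the generic points of the divisor.

\begin{proof}[Proof of Corollary \ref{cor3}]
The matrices $v_s\,{}^tv_s$ form a basis of the lattice of integral symmetric matrices. So $\overline{\cA}_g(n)$ is smooth at a principal cusp, with local coordinates $w_s=z_s^{1/n}$, and the boundary is the union of the coordinate hyperplanes. A local equation $f$ of $D$ contains a monomial of degree $\mu$. Let $S'$ be the set of those $s$ for which $w_s$ does not occur in this monomial. Then $|S'|\ge N-\mu$, and $f$ does not vanish identically on the subspace $\{w_s=0\mid s\in S'\}$. Choose a general point $p$ of this subspace near the cusp. Then $p\notin D$, and the boundary branches through $p$ are exactly those indexed by $S'$.

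Over an \'etale neighbourhood of $p$, extract roots of sufficiently divisible order of local equations of these branches. We obtain a smooth variety $B$ and a point $o$ over $p$. By Abhyankar's lemma, after shrinking the neighbourhood, the given \'etale covering has a section over the complement of the boundary of $B$. By the stable reduction theorem, the family of curves pulled back along this section extends to a stable family over the generic points of the boundary. By \cite{dJO} it extends over $B$.

Near $o$ we have thus a stable family with $\rho$ finite. By \eqref{eq:finite}, the set of edges of $G(o)$ is $S'$. Its average degree is at least $2(N-\mu)/(g+1)=g(1-\mu/N)$, and Theorem \ref{thm2} applies.
\end{proof}

\begin{rem}\label{rem:open}
Every Prym-Tyurin structure on a very general $P$ gives a stable family with $\rho$ proper and generically finite. The blow-ups needed to extend the curves may however separate the boundary divisors, and then all the graphs $G(o)$ can be sparse. Our argument says nothing in that case. What Theorem \ref{thm2} shows is that this is the only way to beat the factorial bound. If $q$, $h$ or the gonality is at most $K^g$ for a constant $K$, then on every such model only $O(g^2/\log g)$ of the $g(g+1)/2$ boundary divisors pass through any one point.
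\end{rem}

\end{document}
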